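\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\hM}{/\!\!/\cM}
\newcommand{\bL}{\overline\Lambda}
\newcommand{\bK}{\overline K}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\pr}{pr}
\title[Homotopy Orbits and Bar Complexes of Quandles]
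{Homotopy Orbits and Bar Complexes of Connected Quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give short proofs of Nosaka's integral delooping theorem for connected
quandles and of Nosaka's formulas for the integral homology of cyclic Alexander
quandles and the tetrahedral quandle. The delooping is the homotopy orbit space
of a contractible complex made by attaching discs to the rack space. The
homology formulas are proved independently and without topology. The quandle
complex is a bar complex of a group algebra, an idempotent splits it into tensor
powers, and an explicit periodic resolution computes the factor.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a connected quandle, $G$ its inner automorphism group, and $H$ the
stabilizer of a point. The rack space $\cR$ of $X$ has a regular $G$-covering
$\cM$, on which Clauwens defined an associative product \cite{Clauwens}. Nosaka
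proved that the classifying space $B\cM$ is an explicit double mapping cylinder
$Y$ with ends $BG$ and $BH$, and that $\cR$ is the homotopy fiber of $BG\to Y$
\cite[Theorem~2.1]{Nosaka}. From this model Nosaka derived two computations of
quandle homology in all degrees \cite[Theorems~A and~B]{Nosaka}. We reprove
these three theorems with their original hypotheses and conclusions, and we keep
their numbering.

The original proof of the model replaces $\cM$ by a simplicial group, using a
comparison theorem of Mostovoy. It then writes each term of that group as an
amalgamated product and compares the resulting classifying spaces with $Y$. We
work with $\cM$ itself. Put $\cN=H\backslash\cM$. The map
$\sigma:S^1\times\cN\to\cR$ of Fenn, Rourke and Sanderson
\cite[Theorem~5.14]{FRS} commutes with the right action of $\cM$, and the space
\[
 Z=\cR\cup_\sigma(D^2\times\cN)
\]
collapses to a point cell by cell. Its homotopy orbit space is therefore $B\cM$.
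Computed on the two pieces of $Z$, the same space is $BG\cup(D^2\times BH)$,
which is $Y$ (Theorem~\ref{thm:model}). When $H$ is the centralizer of a right
translation, $BG\cup(D^2\times BH)$ is the space $A(G,c)$ that Ellenberg,
Venkatesh and Westerland used to study Hurwitz spaces \cite{EVW}.

To state the two computations, write $(A,T)$ for the Alexander quandle on an
abelian group $A$ with $x*y=Tx+(1-T)y$, and $C_m$ for a cyclic group of
order~$m$.

\begin{maintheorem}[Cyclic Alexander quandles]\label{thm:A}
Suppose that $p$ is an odd prime, $r\ge1$, and $\omega\in(\Z/p^r)^\times$ has
order $d$, where $d>1$ and $d\mid p-1$. The quandle $X=(\Z/p^r,\omega)$ has
$H_1^Q(X;\Z)\cong\Z$ and $H_n^Q(X;\Z)\cong(C_{p^r})^{b_n}$ for $n\ge2$, with
\[
 \sum_{n\ge2}b_nt^n=\frac{t^{2d-1}(1+t)}{1-t^{2d-2}-t^{2d-1}-t^{2d}}.
\]
\end{maintheorem}

The case $r=1$ goes back to \cite{Nosaka2013}.

\begin{maintheorem}[The tetrahedral quandle]\label{thm:B}
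Suppose that $\omega$ generates $\F_4^\times$. The quandle $X=(\F_4,\omega)$ has
$H_1^Q(X;\Z)\cong\Z$ and $H_n^Q(X;\Z)\cong C_2^{a_n}\oplus C_4^{b_n}$ for
$n\ge2$, with
\[
 \sum_{n\ge2}b_nt^n=\frac{t^3}{1-t-t^3},\qquad
 \sum_{n\ge2}(a_n+b_n)t^n=\frac{t^2(1+t)}{1-t-t^2-t^3}.
\]
\end{maintheorem}

The recurrence for $b_n$ in Theorem~\ref{thm:B} had been conjectured by
Niebrzydowski and Przytycki \cite{NP}.

In \cite{Nosaka}, these formulas rest on the model $Y$, localization and
Bousfield--Kan completion, and the cobar model for loop spaces. They also use
the Przytycki--Putyra theorem on degenerate homology \cite{PP}, an annihilation
theorem \cite{Nosaka2013}, and an identification of $\Omega(BG^\wedge_p)$, which
in the cyclic case is due to Broto and Levi \cite{BL}. Our proofs need none of
these. In suitable coordinates the quandle complex is a bar complex of the group
algebra with product $a(1-h)b$, where $h$ is a right translation. If $|H|$ is
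invertible, the averaging idempotent of $H$ cuts this complex into tensor powers
of a single complex. That complex can be replaced by a small periodic one, whose
homology we read off.

Two ideas in this argument are borrowed. The small complexes are $p$-adic
versions of Benson's squeezed resolutions \cite{Benson}, which compute the
mod-$p$ homology of $\Omega(BG^\wedge_p)$; see \cite{BLO} for a general theory,
and \cite{BG,BGS} for our two families of groups over a field. The series that
count cyclic summands are those of \cite[Corollary~5.8]{Nosaka}, where they come
from a word decomposition of loop space chains. We prove what we use of both.
A different link between quandle homology and the pair $(G,H)$, by chain maps to
relative group homology, is studied in \cite{Inoue,NosakaIK}.

Notation is fixed in Section~\ref{sec:prelim}, and the model is proved in
Section~\ref{sec:model}. Section~\ref{sec:bar}, which is independent of
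Section~\ref{sec:model}, reduces quandle homology to a squeezed resolution.
Sections~\ref{sec:cyclic} and~\ref{sec:tet} write down the resolutions for
Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Augmented quandles and homotopy orbits}\label{sec:prelim}

\subsection{Cubical spaces and chain complexes}

Let a discrete group $G$ act transitively on a set $X$ from the right. Let
$\eta:X\to G$ be a map whose image generates $G$, such that
$\eta(x^g)=g^{-1}\eta(x)g$ and $x^{\eta(x)}=x$. Then $x*y=x^{\eta(y)}$ makes $X$
a connected quandle. Every connected quandle arises in this way, with
$G=\Inn(X)$ and $\eta(y)$ the right translation by $y$. Choose $x_0\in X$, let
$H$ be its stabilizer, and set $h=\eta(x_0)$. The element $h$ is central in $H$,
and its conjugates generate $G$.

For a right $G$-set $U$, the CW complex $B(U;X)$ has an $n$-cube for each
element of $U\times X^n$, with faces
\begin{align*}
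 d_i^0(u;x_1,\dots,x_n)&=(u;x_1,\dots,x_{i-1},x_{i+1},\dots,x_n),\\
 d_i^1(u;x_1,\dots,x_n)&=(u^{\eta(x_i)};x_1*x_i,\dots,x_{i-1}*x_i,
   x_{i+1},\dots,x_n).
\end{align*}
Its points are written $[u;t_1,x_1,\dots,t_n,x_n]$, with $t_i\in I=[0,1]$. Put
\[
 \cR=B(*;X),\qquad \cN=B(X;X),\qquad \cM=B(G;X).
\]
The Clauwens product
\[
 [g;\mathbf t,\mathbf x]\,[k;\mathbf s,\mathbf y]
 =[gk;\mathbf t,\mathbf x^k,\mathbf s,\mathbf y]
\]
is cellular and makes $\cM$ a monoid. It is connected because $\eta(X)$
generates $G$. The vertices form the subgroup $G$, which permutes the cells
freely by left multiplication. We have $\cR=G\backslash\cM$ and
$\cN=H\backslash\cM$, so $\cM$ acts on both spaces from the right.

For a commutative ring $R$, the rack complex is $C_n^R=R[X^n]$ with
$\partial=\sum_i(-1)^i(d_i^0-d_i^1)$. Dividing by the tuples with two equal
neighboring entries gives the quandle complex $C^Q$. We take it in degrees
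$n\ge1$ and denote its homology by $H_n^Q(X;R)$. Since $X$ is connected,
$H_1^Q(X;\Z)\cong\Z$.

\subsection{The bar construction}

Spaces are compactly generated. For a right $\cM$-space $W$, write
\[
 W\hM=\bigl|[n]\mapsto W\times\cM^n\bigr|
\]
for the bar construction $B(W,\cM,*)$, so that $*\hM=B\cM$. This functor
commutes with colimits, and with products by spaces on which $\cM$ acts
trivially. The following facts hold for every connected, well-pointed monoid of
CW type.
\begin{enumerate}
\item[(B1)] An $\cM$-map $W\to W'$ that is a homotopy equivalence of spaces
induces a homotopy equivalence $W\hM\to W'\hM$ \cite[Proposition~A.1]{Segal}.
\item[(B2)] The space $E=\cM\hM$ is contractible, and $W\hM\to B\cM$ is a
quasifibration with fiber $W$ \cite[Section~7, Theorem~7.6]{May}.
\item[(B3)] There is an $A_\infty$ equivalence $\cM\simeq\Omega B\cM$
\cite[Theorem~5.6]{Vogt}.
\end{enumerate}

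\section{The integral model as a homotopy orbit space}\label{sec:model}

Let $Y$ be the double mapping cylinder of the maps of nerves
\[
 BG\xleftarrow{\ Ba\ }B(H\times\Z)\xrightarrow{\ Bb\ }BH,\qquad
 a(u,m)=u,\quad b(u,m)=uh^m,
\]
and let $j:BG\to Y$ be the inclusion of the left end. Two spaces over $BG$ are
called \emph{equivalent} if they are joined by a zigzag of maps over $BG$ that
are homotopy equivalences.

\begin{theorem}[Integral model]\label{thm:model}
For any $(G,X,\eta)$ as in Section~\ref{sec:prelim}, the following hold.
\begin{enumerate}
\item $Y$ is a simply connected CW complex. If $G$ is finite, it is homotopy
equivalent to a complex of finite type.
\item There is a based homotopy equivalence $Y\simeq B\cM$ under $BG$, where
$BG\to B\cM$ is induced by $G\subset\cM$. In particular,
$\cM\simeq\Omega Y$ as grouplike $A_\infty$-spaces.
\item If $\gamma:\cR\to BG$ is any classifying map of the covering $\cM\to\cR$,
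then $(\cR,\gamma)$ and $\hofib(j)$ are equivalent over $BG$.
\end{enumerate}
\end{theorem}

The edge $\varepsilon(t)=[1;t,x_0]$ of $\cM$ runs from $1$ to $h$, and each of
its points commutes with $H$. With $S^1=I/\partial I$, we therefore have a map
of right $\cM$-spaces
\[
 \sigma:S^1\times\cN\longrightarrow\cR,\qquad \sigma(t,Hm)=G\,\varepsilon(t)m.
\]
In cubical coordinates it is
\begin{equation}\label{eq:sigma}
 \sigma\bigl(t,[x;t_1,x_1,\dots,t_n,x_n]\bigr)=[*;t,x,t_1,x_1,\dots,t_n,x_n].
\end{equation}
Regard $S^1$ as $\partial D^2$ and form the right $\cM$-space
$Z=\cR\cup_\sigma(D^2\times\cN)$.

\begin{lemma}\label{lem:collapse}
The space $Z$ is contractible.
\end{lemma}

\begin{proof}
Filter the CW complex $Z$ by the subcomplexes
$Z_n=\cR^{(n+1)}\cup(D^2\times\cN^{(n)})$, where superscripts denote skeleta.
The first of them, $Z_{-1}$, is a point. By \eqref{eq:sigma}, the map $\sigma$
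carries $(0,1)\times c$, for an open $n$-cell $c$ of $\cN$, homeomorphically
onto an open $(n+1)$-cell of $\cR$. Each $(n+1)$-cell of $\cR$ occurs for
exactly one $c$. Hence $Z_n$ is obtained from $Z_{n-1}$ by attaching one copy of
$D^2\times I^n$ for each $c$, along
\[
 (\{*\}\times I^n)\cup(D^2\times\partial I^n),
\]
where $*$ is the base point of $S^1$. This subspace is a deformation retract of
$D^2\times I^n$. Thus every $Z_n$ is contractible, and so is their union.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
The monoid $\cM$ acts on the contractible CW complex $E$ from the left, through
the first factor, and $G$ permutes the cells freely. Hence
$\cR\hM=G\backslash E$ and $\cN\hM=H\backslash E$ are aspherical, with
fundamental groups $G$ and $H$. The inclusion $B(G,G,*)\subset E$ induces a
homotopy equivalence $\iota:BG\to G\backslash E$. Its composite with the
projection $\pi:G\backslash E\to B\cM$ is the map in (2).

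Applying $-\hM$ to the definition of $Z$ shows that $Z\hM$ is the double mapping
cylinder of the lower row of
\[
\begin{array}{ccccc}
 BG&\xleftarrow{\ Ba\ }&B(H\times\Z)&\xrightarrow{\ Bb\ }&BH\\[2pt]
 {\scriptstyle\iota}\big\downarrow&&\big\downarrow&&\big\downarrow\\[2pt]
 G\backslash E&\xleftarrow{\ \bar\sigma\ }&S^1\times H\backslash E
 &\xrightarrow{\ \pr\ }&H\backslash E,
\end{array}
\]
where $\bar\sigma(t,H\xi)=G\,\varepsilon(t)\xi$. At $t=0$ this map is the
covering projection, and its restriction to the circle lifts to the path
$\varepsilon$ from $1$ to $h$. On fundamental groups it is therefore
$(u,m)\mapsto uh^m$.

Choose the middle and right vertical maps to be homotopy equivalences inducing,
respectively, the involution $\theta(u,m)=(uh^m,-m)$ of $H\times\Z$ and the
identity of $H$. Then $\bar\sigma_*\theta=a$ and $\pr_*\theta=b$. All the spaces
are aspherical, so both squares commute up to homotopy. The gluing lemma for
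double mapping cylinders \cite[Section~4.2]{tomDieck} gives a homotopy
equivalence $Y\to Z\hM$ extending $\iota$. By Lemma~\ref{lem:collapse} and (B1),
the projection $Z\hM\to B\cM$ is also a homotopy equivalence. The composite
$\phi:Y\to B\cM$ satisfies $\phi j=\pi\iota$. Both $j$ and $\pi\iota$ are
inclusions of subcomplexes, so $\phi$ is a homotopy equivalence under $BG$
\cite[Proposition~0.19]{Hatcher}. Together with (B3), this proves (2).

For (1), the maps $Ba$ and $Bb$ are cellular, and van Kampen's theorem gives
$\pi_1Y=G/\langle\!\langle h\rangle\!\rangle=1$. If $G$ is finite, replacing
$B(H\times\Z)$ by $BH\times S^1$ gives a model of finite type.

For (3), let $k:\cR\to G\backslash E$ be the inclusion of the fiber of $\pi$. By
(B2) and the equation $\phi j=\pi\iota$, we have weak equivalences
\[
 \cR\longrightarrow\hofib(\pi)\longleftarrow\hofib(j)
\]
lying over $k$ and $\iota$. They are homotopy equivalences because the spaces
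have CW type. Composing with a homotopy inverse $\rho$ of $\iota$ makes this a
zigzag over $BG$. Since $k$ is covered by the $G$-map $\cM\subset E$, the map
$\rho k$ classifies $\cM\to\cR$ and is homotopic to $\gamma$. Finally, a
homotopy $W\times I\to BG$ is a space over $BG$ that is equivalent to both of
its ends. We may thus replace $\rho k$ by $\gamma$, and $\rho\iota$ by the
identity.
\end{proof}

\section{From the group algebra to quandle homology}\label{sec:bar}

From now on $G$ is finite. Put $\Lambda=RG$, $S=RH$ and $\bL=\Lambda/S$. An
unadorned $\otimes$ is taken over $S$, and $R$ is the trivial $S$-module. We
write $[g_1|\cdots|g_n]$ for $1\otimes g_1\otimes\cdots\otimes g_n$, and $D[1]$
for a complex $D$ shifted up by one degree.

\subsection{Bar coordinates}

\begin{lemma}\label{lem:bar}
Sending $[g_1|\cdots|g_n]$ to the tuple with entries
$x_i=x_0^{g_ig_{i+1}\cdots g_n}$ gives isomorphisms
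\[
 R\otimes\Lambda^{\otimes n}\cong C_n^R,\qquad
 R\otimes\bL^{\otimes(n-1)}\otimes\Lambda\cong C_n^Q\qquad(n\ge1),
\]
under which
\begin{equation}\label{eq:bar}
 \partial[g_1|\cdots|g_n]
 =\sum_{i=1}^{n-1}(-1)^{i+1}[g_1|\cdots|g_i(1-h)g_{i+1}|\cdots|g_n].
\end{equation}
In particular, $C^Q$ is a complex of right $\Lambda$-modules. The group $G$ acts
trivially on its homology.
\end{lemma}

\begin{proof}
A tuple determines $g_n$ up to left multiplication by $H$. Once $g_n$ is chosen,
it determines $g_{n-1}$ in the same sense, and so on. This gives the first
isomorphism. The second follows because $x_i=x_{i+1}$ exactly when $g_i\in H$.

The two faces in direction $1$ cancel. The face $d_{i+1}^0$ replaces
$g_i|g_{i+1}$ by $g_ig_{i+1}$. Since $\eta(x_{i+1})=w^{-1}hw$ with
$w=g_{i+1}\cdots g_n$, the face $d_{i+1}^1$ replaces it by $g_ihg_{i+1}$. This
proves \eqref{eq:bar}.

The last assertion is standard. The map
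$s[g_1|\cdots|g_n]=(-1)^{n+1}[g_1|\cdots|g_n|1]$ satisfies
$(\partial s+s\partial)c=c(1-h)$. So $h$ acts trivially on homology, and hence
so do its conjugates, which generate $G$.
\end{proof}

\subsection{Primes not dividing the order}

Let $X=(A,T)$, with $A$ finite and $1-T$ invertible, and take $x_0=0$. The right
translations generate $G=A\rtimes H$, where $H=\langle h\rangle$ and $h=T$.
Conjugation $c\mapsto h^{-1}ch$ acts on $A$ as $T$. The next lemma is a weak
form of \cite[Corollary~6.2]{Nosaka2013}; see also \cite{PY}.

\begin{lemma}\label{lem:away}
For $X=(A,T)$ as above and $n\ge2$, the group $H_n^Q(X;\Z)$ is finite, and every
prime factor of its order divides $|A|$.
\end{lemma}

\begin{proof}
The group is finitely generated, so it suffices to show that $H_n^Q(X;R)=0$ for
$R=\Z[1/|A|]$. Let $\epsilon=|A|^{-1}\sum_{c\in A}c$, a central idempotent of
$\Lambda$. Then $C^Q=C^Q\epsilon\oplus C^Q(1-\epsilon)$, and the second summand
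is acyclic because $A$ acts trivially on homology.

The ideal $\Lambda'=\Lambda(1-\epsilon)$ is the kernel of the retraction
$\Lambda\to S$, so we may identify $\bL$ with $\Lambda'$. Moreover
$\Lambda\epsilon\cong S$. Hence
\[
 C_n^Q(1-\epsilon)=R\otimes\Lambda'^{\otimes n}\longrightarrow
 C_{n+1}^Q\epsilon,\qquad
 [g_1|\cdots|g_n]\longmapsto[g_1|\cdots|g_n|\epsilon],
\]
is an isomorphism for $n\ge1$. It commutes with $\partial$ because
$\Lambda'\epsilon=0$. Thus $C^Q\epsilon$ is the sum of an acyclic complex and a
copy of $R$ in degree one.
\end{proof}

\subsection{The tensor decomposition}

Return to a general finite $G$, and assume that $|H|$ is invertible in $R$. Put
\[
 e=|H|^{-1}\sum_{u\in H}u,\qquad f=1-e.
\]
These are central idempotents of $S$, and $Se\cong R$. For a right $S$-module
$U$ and a left $S$-module $V$, we have
\begin{equation}\label{eq:ef}
 U\otimes V=(Ue\otimes_ReV)\oplus(Uf\otimes fV).
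\end{equation}
Applying this at each bar splits $C_n^Q$ into $2^{n-1}$ summands, one for each
way of labeling the bars by $e$ or $f$. Let $K_n$ be the summand in which every
label is $f$. As $R\otimes\Lambda=e\Lambda$ and $eSf=fSe=0$, we have
\[
 K_1=e\Lambda,\qquad
 K_n=e\Lambda f\otimes(f\bL f)^{\otimes(n-2)}\otimes f\Lambda\quad(n\ge2).
\]
By \eqref{eq:bar}, $K$ is a subcomplex of right $\Lambda$-modules. Put
$\bK=Ke/Re$, where $Re\subset K_1e$.

\begin{lemma}\label{lem:split}
There are isomorphisms of complexes
\[
 C^Q\cong\bigoplus_{m\ge0}\bK^{\otimes_Rm}\otimes_RK,\qquad
 K\cong R[1]\oplus\bK\oplus Kf,
\]
and $Kf$ is acyclic.
\end{lemma}

\begin{proof}
Represent $\bL$ by the $S$-bimodule spanned by the elements of $G$ outside $H$,
so that each term of \eqref{eq:bar} is defined on $C^Q$. The $i$th term removes
the $i$th bar and keeps the other labels. It vanishes if that bar is labeled
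$e$, because $e(1-h)=0$.

Now cut a labeled tensor at all its $e$-bars, say $m$ of them. By \eqref{eq:ef},
the $m+1$ blocks are tensored over $R$. The last block lies in $K$. An earlier
block of length $n\ge2$ lies in $K_ne=\bK_n$, and one of length one lies in
$e\bL e=\bK_1$. The differential acts inside the blocks, and the signs in
\eqref{eq:bar} are the Koszul signs. This gives the first isomorphism.

The augmentation $e\Lambda e\to R$ kills boundaries and sends $e$ to $1$, so
$Ke\cong R[1]\oplus\bK$. Finally, $K$ is the summand $m=0$ of $C^Q$ as a complex
of $\Lambda$-modules. By Lemma~\ref{lem:bar}, $H_*(Kf)=H_*(K)f=0$.
\end{proof}

\subsection{Squeezed resolutions and torsion orders}

We adapt Benson's definition \cite{Benson} to the idempotent $e$.

\begin{definition}
A \emph{squeezed resolution} is a complex $P_0\leftarrow P_1\leftarrow\cdots$ of
left $\Lambda$-modules such that $P_0=\Lambda e$, each $P_i$ with $i>0$ is a
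direct summand of a sum of copies of $\Lambda f$, and $fP$ is acyclic.
\end{definition}

The last condition says that $H$ acts trivially on $H_*(P)$.

\begin{lemma}\label{lem:balance}
For every squeezed resolution $P$, we have $H_{n+1}(Ke)\cong H_n(P)$.
\end{lemma}

\begin{proof}
The right $S$-module $R\otimes\bL^{\otimes(n-1)}$ is projective, since $R=Se$ is
projective and $\bL$ is free. Hence each $K_n$ with $n\ge2$ is a direct summand
of a sum of copies of $f\Lambda$. Consider the inclusions of complexes
\[
 Ke=K\otimes_\Lambda P_0\longrightarrow K\otimes_\Lambda P
 \longleftarrow K_1\otimes_\Lambda P=eP[1].
\]
The first cokernel has a filtration, finite in each degree, with quotients
$K\otimes_\Lambda P_i$ for $i>0$. These are acyclic because $Kf$ is. In the same
way, the second cokernel is built from the complexes $K_n\otimes_\Lambda P$ with
$n\ge2$, which are acyclic because $fP$ is. So both inclusions are
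quasi-isomorphisms, and $H_*(eP)=H_*(P)$.
\end{proof}

Let $R$ now be a discrete valuation ring of characteristic zero with maximal
ideal $pR$, where $p$ is a prime not dividing $|H|$. For a finitely generated
$R$-module $M$ and $k\ge1$, let $\nu_k(M)$ be the number of its cyclic summands
$R/p^l$ with $l\ge k$.

\begin{proposition}\label{prop:count}
Let $P$ be a squeezed resolution such that $H_0(P)\cong R$ and $H_n(P)$ is a
torsion module for $n>0$. Put
$\kappa_k=\sum_{n\ge1}\nu_k(H_n(P))\,t^n$. Then
\begin{equation}\label{eq:count}
 \sum_{n\ge2}\nu_k\bigl(H_n^Q(X;R)\bigr)\,t^n
 =\frac{t(1+t)\kappa_k}{1-t(1+t)\kappa_k}.
\end{equation}
\end{proposition}

\begin{proof}
For a complex $D$ of finitely generated free modules in nonnegative degrees,
with torsion homology, put $\nu_k(D)=\sum_n\nu_k(H_n(D))t^n$. Both the tensor
product and the Tor of $R/p^l$ and $R/p^{l'}$ are $R/p^{\min(l,l')}$. The split
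K\"unneth formula therefore gives
\[
 \nu_k(D\otimes_RD')=(1+t)\,\nu_k(D)\,\nu_k(D').
\]
By Lemmas~\ref{lem:split} and~\ref{lem:balance}, $\bK$ is such a complex, with
$\nu_k(\bK)=t\kappa_k$. By Lemma~\ref{lem:split}, $C^Q$ has the same homology as
\[
 R[1]\oplus\bigoplus_{m\ge1}\bigl(\bK^{\otimes_Rm}\oplus\bK^{\otimes_Rm}[1]\bigr).
\]
The $m$th summand contributes $\bigl(t(1+t)\kappa_k\bigr)^m$, and summing over
$m$ gives \eqref{eq:count}.
\end{proof}

Since $R$ is flat over $\Z$ and $C_{p^l}\otimes_\Z R=R/p^l$, the left side of
\eqref{eq:count} counts the summands $C_{p^l}$ with $l\ge k$ in $H_n^Q(X;\Z)$.
For a connected Alexander quandle of $p$-power order, Lemma~\ref{lem:away} shows
that these counts determine $H_n^Q(X;\Z)$ for all $n\ge2$.

\subsection{Projective modules for Alexander quandles}

Let $G=A\rtimes\langle h\rangle$ as in Lemma~\ref{lem:away}, let $d$ be the
order of $h$, and suppose that $R$ contains a root of unity $\zeta$ of order
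$d$. Write $\tau(b)=hbh^{-1}$ for $b\in RA$, and say that $b$ has \emph{weight}
$k$ if $\tau(b)=\zeta^kb$.

For $j\in\Z/d$, put $V_j=\Lambda e_j$, where $e_j=d^{-1}\sum_{k=0}^{d-1}
\zeta^{-jk}h^k$. Then $V_0=\Lambda e$, and $V_j$ is a direct summand of
$\Lambda f$ for $j\ne0$. We identify $V_j$ with $RA$ by $be_j\mapsto b$. The
group $A$ then acts by multiplication, and $h$ acts by $\zeta^j\tau$.
Consequently, multiplication by an element of weight $k$ is a $\Lambda$-linear
map $V_{j+k}\to V_j$.

\section{Cyclic Alexander quandles}\label{sec:cyclic}

We delete the copies of $V_0$ in positive degrees from the usual periodic
resolution of the trivial module, and close up the gaps.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since the order of $\omega\ne1$ is prime to $p$, the element $1-\omega$ is a
unit. Take $R=\Z_p$. By Hensel's lemma, $\omega^{-1}$ lifts to a root of unity
$\zeta\in R$ of order $d$. Let $c$ generate $A$, let $J$ be the augmentation
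ideal of $RA$, and let $N$ be the sum of the elements of $A$, which has
weight~$0$.

The module $J/J^2\cong R/p^r$ is generated by $c-1$, and $\tau$ acts on it by
$\zeta$. Hence
\[
 u=d^{-1}\sum_{k=0}^{d-1}\zeta^{-k}\tau^k(c-1)
\]
has weight $1$ and is congruent to $c-1$ modulo $J^2$. The ring $RA$ is local,
so $J=uRA$ by Nakayama's lemma. As operators on $RA$, the element $N$ has kernel
$J$ and image $RN$, and $u$ has kernel $RN$ and image $J$. Since $J\cap RN=0$,
the element $u^2$ also has kernel $RN$. Its image is $J^2$.

Let $P$ be the complex
\[
 V_0\xleftarrow{\,u\,}
 \underbrace{V_1\xleftarrow{N}V_1\xleftarrow{\,u\,}V_2\xleftarrow{N}\cdots
 \xleftarrow{\,u\,}V_{d-1}\xleftarrow{N}V_{d-1}}_{2d-2\text{ terms}}
 \xleftarrow{\,u^2}V_1\xleftarrow{N}V_1\longleftarrow\cdots,
\]
in which the marked block is repeated, with $u^2:V_1=V_{d+1}\to V_{d-1}$ joining
consecutive blocks. Then $H_0(P)=R$. The only other homology is a copy of
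$J/J^2\cong R/p^r$ at the end of each block, that is, in each positive degree
divisible by $2d-2$. On this subquotient of $V_{d-1}$, the element $h$ acts by
$\zeta^{d-1}\zeta=1$. So $P$ is a squeezed resolution, and
\[
 \kappa_k=\frac{t^{2d-2}}{1-t^{2d-2}}\quad(1\le k\le r),\qquad
 \kappa_k=0\quad(k>r).
\]
The right side of \eqref{eq:count} is therefore the series in
Theorem~\ref{thm:A} for $k\le r$, and zero for $k>r$. By Lemma~\ref{lem:away},
this proves the theorem.
\end{proof}

\section{The tetrahedral quandle}\label{sec:tet}

Here the resolution has period two, and its terms in positive degrees have rank
eight.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $R=\Z_2[\zeta]$ with $\zeta^2+\zeta+1=0$, a discrete valuation ring with
maximal ideal $2R$. Write $A=\{1,c_1,c_2,c_3\}$, with $\tau(c_1)=c_2$ and
$\tau(c_2)=c_3$. The elements
\[
 u=c_1+\zeta^2c_2+\zeta c_3,\qquad v=c_1+\zeta c_2+\zeta^2c_3,\qquad
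 z=3-c_1-c_2-c_3
\]
have weights $1$, $2$ and $0$. Since $3$ is a unit, $1,u,v,z$ is a basis of
$RA$. Multiplying out gives
\[
 u^2=2v,\qquad v^2=2u,\qquad uv=z,\qquad uz=4u,\qquad vz=4v.
\]
Put $V=V_1\oplus V_2$. For $q=(\alpha,\beta)\in V$, define $\Lambda$-linear maps
by
\[
 \delta q=u\alpha+v\beta,\qquad
 Dq=(u\beta-2\alpha,\ v\alpha-2\beta),\qquad
 D'q=(v\,\delta q,\ u\,\delta q).
\]
The relations $u^2=2v$ and $v^2=2u$ give $\delta D=0$ and $DD'=0$. We obtain a
complex
\[
 P:\qquad V_0\xleftarrow{\ \delta\ }V\xleftarrow{\ D\ }V\xleftarrow{\ D'\ }V
 \xleftarrow{\ D\ }V\xleftarrow{\ D'\ }\cdots.
\]
We compute its homology on each eigenspace of $h$, using scalars
$\lambda,\mu,\rho\in R$.

The $\zeta$-eigenspace of $V_0$ is $Ru$. That of $V$ consists of the elements
$q=(\lambda+\mu z,\rho v)$, and
\begin{gather*}
 \delta q=(\lambda+4\mu+2\rho)u,\qquad D'q=(\lambda+4\mu+2\rho)(z,2v),\\
 Dq=\lambda(-2,v)+(\rho-2\mu)(z,-2v).
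\end{gather*}
Here $\delta$ is onto. The common kernel of $\delta$ and $D'$ has basis
$(-2,v)$, $(z,-2v)$, so it is the image of $D$. The kernel of $D$ is $R(z,2v)$,
which is the image of $D'$. Thus this part of $P$ is acyclic. Exchanging $u$
with $v$, and $\alpha$ with $\beta$, gives the same result for the eigenvalue
$\zeta^2$. Hence $P$ is a squeezed resolution.

The $1$-eigenspace of $V_0$ is $R\oplus Rz$. That of $V$ consists of the
elements $q=(\lambda v,\mu u)$, and
\[
 \delta q=(\lambda+\mu)z,\qquad Dq=2(\mu-\lambda)(v,-u),\qquad
 D'q=4(\lambda+\mu)(v,u).
\]
So $H_n(P)$ is $R$ for $n=0$, is $R/2$ for odd $n$, and is $R/4$ for even $n>0$.
This gives
\[
 \kappa_1=\frac{t}{1-t},\qquad \kappa_2=\frac{t^2}{1-t^2},\qquad
 \kappa_k=0\quad(k\ge3).
\]
For $k=1$, $k=2$ and $k\ge3$, the right side of \eqref{eq:count} equals,
respectively,
\[
 \frac{t^2(1+t)}{1-t-t^2-t^3},\qquad \frac{t^3}{1-t-t^3},\qquad 0.
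\]
By Lemma~\ref{lem:away}, $H_n^Q(X;\Z)$ is thus a sum of copies of $C_2$ and
$C_4$ for $n\ge2$. The first series counts all of these summands, and the second
counts those of order four.
\end{proof}

\end{document}
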